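\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\mmu}{\boldsymbol{\mu}}

\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\rank}{rank}
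\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Counterexamples to Manin's Conjecture]{Almost Fano Counterexamples to Manin's Conjecture with Thin Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the thin set version of Manin's conjecture fails for almost Fano varieties, even for split rational surfaces with finitely generated Cox ring. We construct such a surface of Picard number $13$. Over a suitable number field, the complement of every thin set contains $\gg B(\log B)^{33}$ points of anticanonical height at most $B$, whereas the predicted order is $B(\log B)^{12}$. Over an arbitrary number field, including $\Q$, we obtain counterexamples of Picard number two in all dimensions $n\geq 7$. The surplus of points comes from elliptic curves of large rank. In all examples the anticanonical divisor is big but not nef.
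\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

Manin's conjecture \cite{FMT,BM} predicts that a Fano variety of Picard number $\rho$ over a number field has about $B(\log B)^{\rho-1}$ rational points of anticanonical height at most $B$, once an exceptional set has been removed. For toric varieties \cite{BTtoric} and for compactifications of vector groups \cite{CLT} this is a theorem, and it holds although the anticanonical divisor of these varieties is in general only big. Accordingly, Peyre \cite{Peyre} formulated the prediction for the larger class of \emph{almost Fano} varieties, assuming that the effective cone is finitely generated.

Batyrev and Tschinkel \cite{BTcubic} found that a Zariski closed exceptional set is not enough, and further examples were given in \cite{BL,Gao}. The accepted remedy, suggested in \cite[\S 8]{Peyre}, is to remove a \emph{thin} set. It is supported by \cite{BHB}, and for big and nef divisors by the geometric results of \cite{LST}.

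The aim of this article is to show that thin sets do not repair the conjecture for almost Fano varieties. It fails in every dimension $n\geq 2$, for varieties which are rational and have finitely generated Cox ring. Our examples are not Fano, and we do not decide the conjecture for varieties with nef and big anticanonical divisor.

In section $2$ we state the conjecture and collect some facts on thin sets. We then count the points of bounded norm in the total space of an ample line bundle over an elliptic curve. If the curve has rank $r$, this yields $B(\log B)^{r/2-1}$ points, even when finitely many local conditions are imposed.

Section $3$ contains the counterexamples. The first one is a surface with a $\Gm$-action and Picard number $13$. It is dominated by line bundles over all the curves $y^2=x^3+d$. Over every number field containing a certain fixed one, it has $\gg B(\log B)^{33}$ points outside any thin set (Theorem~\ref{thm:surface}). The second one is a series of projective bundles over $\PP^2$, one in each dimension $n\geq 7$, which violate the conjecture over every number field (Theorem~\ref{thm:bundles}).

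Section $4$ compares these varieties with the known examples of large exceptional sets.

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rational points}
%%%%%%%%%%%%%%%%%%%%%%%%%

Let $F$ be a number field. Varieties over $F$ are geometrically integral. We normalize the absolute values $|\cdot|_v$ as the moduli of the local fields $F_v$, so that the product formula holds, and put
\[H(z_0:\ldots:z_m)=\prod_v\max_i|z_i|_v\,,\qquad H(t)=H(1:t)\,.\]
On a smooth projective variety $X$ we fix a multiplicative Weil height $H_X$ for the divisor $-K_X$. For a subset $Z\subset X(F)$ we set
\[N(X\setminus Z,B):=\#\{z\in X(F)\setminus Z \mid H_X(z)\leq B\}\,.\]
Two choices of $H_X$ differ by a bounded factor, which does not affect our results.

\begin{defn}
\label{def:thin}
A subset $Z\subset X(F)$ is \emph{thin} if
\[Z\subset X'(F)\cup\bigcup_{i=1}^l\psi_i(Y_i(F))\,,\]
where $X'\subsetneq X$ is closed, and the $\psi_i:Y_i\to X$ are finite surjective morphisms of degree at least $2$ from normal varieties.
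\end{defn}

Allowing generically finite maps gives the same notion, since one can pass to the normalization of $X$ in $F(Y_i)$ and enlarge $X'$. In particular, thinness is a birational notion.

\begin{defn}
A smooth projective variety $X$ is \emph{almost Fano} if $-K_X$ is big, $H^1(X,\CO_X)=H^2(X,\CO_X)=0$, and $\pic X_{\Qbar}$ is torsion free.
\end{defn}

The following is the thin set form of the prediction in \cite[\S\S 3, 5, 8]{Peyre}. We will not need the conjectural value of the constant.

\begin{conj}[Manin, Peyre]
\label{conj:manin}
Let $X$ be an almost Fano variety over $F$ of Picard number $\rho$. Assume that $X_{\Qbar}$ has finitely generated effective cone and trivial Brauer group, and that $X(F)$ is not thin. Then there are a thin set $Z\subset X(F)$ and a constant $c>0$ such that
\[N(X\setminus Z,B)\sim c\,B(\log B)^{\rho-1}\qquad (B\to\infty)\,.\]
\end{conj}

All of these hypotheses hold if $X$ is a smooth projective $F$-rational variety with $-K_X$ big and with finitely generated Cox ring over $\Qbar$.

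\begin{rmk}
\label{rmk:hilbert}
Let $W$ be an $F$-rational variety. We will use two classical theorems, see \cite[\S\S 9.2, 9.6, 11.1]{Serre}.
\begin{enumerate}
\item (Hilbert) The set $W(F)$ is not thin. If $Y\to W$ is finite and surjective of degree $e$, and $Y$ is integral, then the fiber over every $w\in W(F)$ outside a thin set is the spectrum of a field of degree $e$ over $F$.
\item (N\'eron) Let $J$ be an abelian variety over $F(W)$. For every $w\in W(F)$ outside a thin set, the specialization map $J(F(W))\to J_w(F)$ is defined and injective.
\end{enumerate}
\end{rmk}

The next two lemmas are standard. They will allow us to avoid a thin set by imposing local conditions.

\begin{lem}
\label{lem:fibration}
Let $\pi:X\to W$ be a surjective morphism of smooth projective varieties with geometrically integral generic fiber, and let $Z\subset X(F)$ be thin. Then there are a thin set $\Theta\subset W(F)$, a closed set $X'\subsetneq X$, and finitely many finite morphisms $\psi_i:Y_i\to X$ such that
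\begin{enumerate}
\item $Z\subset\pi^{-1}(\Theta)\cup X'(F)\cup\bigcup_i\psi_i(Y_i(F))$,
\item for $w\in W(F)\setminus\Theta$ the fiber $X_w$ is integral and not contained in $X'$, and each $(Y_i)_w$ is integral of degree at least $2$ over $X_w$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with the data of Definition~\ref{def:thin}, and consider the Stein factorizations $Y_i\to W_i\to W$. If $W_i\to W$ has degree at least $2$, we add the image of $W_i(F)$ to $\Theta$ and discard $Y_i$. The remaining $Y_i$ have geometrically integral generic fiber over $W$. Hence (2) holds over a dense open subset of $W$, and we add the rational points of its complement to $\Theta$.
\end{proof}

\begin{lem}
\label{lem:local}
Let $\psi:Y\to X$ be a finite morphism of projective varieties. Assume that the fiber over $z\in X(F)$ is the spectrum of a field of degree at least $2$ over $F$. Then $z$ lies in the open set $X(F_v)\setminus\psi(Y(F_v))$ for infinitely many finite places $v$.
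\end{lem}

\begin{proof}
The set is open because $Y(F_v)$ is compact. A transitive permutation group on at least two letters contains an element without fixed points. By Chebotarev's theorem the fiber therefore has no $F_v$-point for infinitely many $v$.
\end{proof}

We turn to counting. Let $\mathbf{A}$ be the ring of adeles of $F$. For an idele $a$ we write $\|a\|=\prod_v|a_v|_v$ and
\[\Box(a)=\{b\in\mathbf{A}\mid |b_v|_v\leq|a_v|_v\text{ for all }v\}\,.\]

\begin{lem}
\label{lem:box}
If $\|a\|$ is sufficiently large, then every translate $b+\Box(a)$ with $b\in\mathbf{A}$ contains $\gg\|a\|$ elements of $F$. The constants depend only on $F$.
\end{lem}

\begin{proof}
For $b=0$ this is the usual Minkowski estimate \cite[Ch.~V, \S 1]{Lang}. Since $\mathbf{A}/F$ is compact, there is an idele $a_0$ with $\mathbf{A}=F+\Box(a_0)$. Let $a'$ arise from $a$ by halving the archimedean components. For large $\|a\|$ there is a nonzero $\gamma\in F\cap\Box(a'/a_0)$. Multiplying by $\gamma$ gives $\mathbf{A}=F+\Box(a')$. So $b+\Box(a')$ contains some $s\in F$, and $s+(F\cap\Box(a'))$ is contained in $b+\Box(a)$.
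\end{proof}

\begin{rmk}
\label{rmk:shell}
Let $q$ be a positive definite quadratic form on $\R^r$ with $r\geq 2$, let $\alpha\in\R^r$, and put $\nu(T)=\#\{n\in\Z^r\mid q(n-\alpha)\leq T\}$. Since $\nu(T)\asymp T^{r/2}$, the estimate
\begin{equation}
\label{eq:shell}
\nu(T)-\nu(T-T_0)\gg T^{r/2-1}
\end{equation}
holds with $T_0=1$ for infinitely many integers $T$. For $r\geq 9$, Bentkus and G\"otze \cite{BG} proved that $\nu(T)=\vol\{q\leq 1\}\,T^{r/2}+O(T^{r/2-1})$. In this case \eqref{eq:shell} holds for all large $T$, provided that the constant $T_0$ is large enough.
\end{rmk}

\begin{prop}
\label{prop:count}
Let $E$ be an elliptic curve of rank $r\geq 2$ over $F$, and let $\Lambda\subset E(F)$ be a subgroup of finite index. Let $\tau=(1:\tau_1:\ldots:\tau_m):E\to\PP^m$ be nonconstant, and let $Q_0\in E(F)$ be a point at which all $\tau_i$ are regular. Let $S$ be a nonempty finite set of finite places. For $v\in S$ let $\Omega_v\subset E(F_v)\times F_v$ be an open set meeting $\{Q_0\}\times F_v$.

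Then there is a set $\CA\subset(Q_0+\Lambda)\times F$, with finite fibers over $Q_0+\Lambda$, such that
\begin{enumerate}
\item $\CA\subset\Omega_v$ for all $v\in S$,
\item $H(1:\tau_1(Q):\ldots:\tau_m(Q):s)\ll H(\tau(Q))$ for all $(Q,s)\in\CA$,
\item $\#\{(Q,s)\in\CA\mid H(\tau(Q))\leq B\}\gg B(\log B)^{r/2-1}$ for an unbounded set of values of $B$, and for all large $B$ if $r\geq 9$.
\end{enumerate}
\end{prop}

\begin{proof}
We may shrink $\Omega_v$ to a product $U_v\times\{s\mid |s-b_v|_v\leq|a_v|_v\}$. Here $a_v\neq 0$, and $U_v$ is a compact open neighborhood of $Q_0$ on which the $\tau_i$ are regular. The groups $E(F_v)$ are profinite. So after passing to a subgroup of finite index we have $\Lambda\cong\Z^r$ and $Q_0+\Lambda\subset U_v$ for all $v\in S$.

Consider $Q\in Q_0+\Lambda$. For $v\notin S$ we put $b_v=0$ and choose $a_v$ among $1,\tau_1(Q),\ldots,\tau_m(Q)$ with maximal absolute value. We define the fiber of $\CA$ over $Q$ to be the finite set $F\cap(b+\Box(a))$. Then (1) holds. At the places $v\in S$ the numbers $|\tau_i(Q)|_v$ and $|s|_v$ are bounded independently of $(Q,s)$. This gives (2), and it shows that $\|a\|\asymp H(\tau(Q))$. By Lemma~\ref{lem:box} the fiber over $Q$ has $\gg H(\tau(Q))$ elements as soon as this height is large.

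The line bundle $\tau^*\CO(1)$ is ample. By the theory of N\'eron and Tate, the function $n\mapsto\log H(\tau(Q_0+n))$ on $\Lambda$ is the sum of a positive definite quadratic form $q$, a linear form, and a bounded function. Completing the square, we find $\alpha\in\Lambda\otimes\R$ and $c>0$ with
\[\big|\log H(\tau(Q_0+n))-q(n-\alpha)\big|\leq c\,.\]
Put $T=\log B-c$. Each $n$ with $T-T_0<q(n-\alpha)\leq T$ gives a point $Q$ with $B\ll H(\tau(Q))\leq B$, and hence $\gg B$ elements of $\CA$. Now (3) follows from \eqref{eq:shell}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counterexamples}
%%%%%%%%%%%%%%%%%%%%%%%%%

The exponent in Proposition~\ref{prop:count} depends on the rank of a curve, whereas the exponent in Conjecture~\ref{conj:manin} depends only on the Picard number. We will therefore map line bundles over many different elliptic curves to one fixed variety.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
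\subsection{A surface with torus action}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $t$ be the coordinate on $\PP^1$. We regard the Hirzebruch surface $\mathbb{F}_2$ as the compactified total space of $\CO_{\PP^1}(2)$. The fiber coordinate is $\eta$ over $t\neq\infty$, and $\eta/t^2$ over $t\neq 0$. Let $D^+$ be the zero section and $D^-$ the section at infinity. We set
\[m_0=3\,,\qquad m_1=2\,,\qquad m_\infty=6\,.\]

\begin{defn}
\label{def:surface}
For each $P\in\{0,1,\infty\}$ we perform $m_P$ blow-ups. The first center is the point where the fiber over $P$ meets $D^+$. Each further center is the point where the strict transform of this fiber meets the latest exceptional curve. The resulting surface over $\Q$ is denoted by $X$, and its projection by $\pi:X\to\PP^1$.
\end{defn}

\begin{notation}
We keep the names $D^\pm$ for the strict transforms on $X$. We write $L_P$ for the strict transform of the fiber over $P$, and $D_{P,j}$ for that of the $j$-th exceptional curve over $P$. Sums over $P$ run over $\{0,1,\infty\}$.
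\end{notation}

For each $P$, the curves
\begin{equation}
\label{eq:chain}
D^-,\ L_P,\ D_{P,m_P},\ \ldots,\ D_{P,2},\ D_{P,1},\ D^+
\end{equation}
form a chain in this order. All centers are fixed by the $\Gm$-action which scales $\eta$, so this action lifts to $X$.

Consider a component of the fiber over a point $P$. Let $\mu$ be its multiplicity, and let $\mu b$ be the order of $\eta$ along it. By \cite[Prop.~3.14 and the proof of Thm.~3.21]{PS}, the orders along this component of a function $f(t)\eta^u$ and of the invariant two-form are
\begin{equation}
\label{eq:orders}
\ord(f\eta^u)=\mu\,(ub+\ord_Pf)\,,\qquad
\ord\Big(dt\wedge\frac{d\eta}{\eta}\Big)=\mu\,(\ord_P dt+1)-1\,.
\end{equation}
Along $D^\pm$ these orders are $\pm u$ and $-1$. For $P=0,1$ we have $(\mu,b)=(1,0)$ on $L_P$ and $(\mu,b)=(j,1/j)$ on $D_{P,j}$. For $P=\infty$ the same holds with $b$ decreased by $2$.

\begin{prop}
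\label{prop:surface}
Let $F$ be any number field.
\begin{enumerate}
\item The surface $X$ is split and rational of Picard number $13$. Its Cox ring is finitely generated, and $-K_X$ is big.
\item Put $\sigma=\eta^6/(t^2(t-1)^3)$. For all $t\in F\setminus\{0,1\}$ and $\eta\in F$ we have
\[H_X(t,\eta)\ll H(1:t^6:\sigma)\,H(t)^{-5}\,.\]
\end{enumerate}
\end{prop}

\begin{proof}
We have blown up $11$ rational points, so the Picard number is $13$, both over $F$ and over $\Qbar$. The Cox ring of a complete rational variety with a torus action of complexity one is finitely generated \cite{HS}. From \eqref{eq:orders} we obtain
\[-\divisor\Big(\frac{dt\wedge d\eta}{t(t-1)}\Big)=\pi^*(\infty)+2D^-+L_0+L_1+L_\infty\,.\]
Twice this divisor is at least $D^-+2\pi^*(\infty)$, which is the pullback of a nef and big divisor on $\mathbb{F}_2$. This proves (1).

Again by \eqref{eq:orders} we have $\divisor\sigma+6\pi^*(\infty)=\Delta^+-\Delta^-$, where
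\[\Delta^+=6D^++\sum_P\sum_{j<m_P}\Big(6-\frac{6j}{m_P}\Big)D_{P,j}\,,\qquad
\Delta^-=6D^-+\sum_P\frac{6}{m_P}L_P\,.\]
By \eqref{eq:chain} the supports of $\Delta^+$ and $\Delta^-$ are disjoint. Consider $1$, $t^6$ and $\sigma$ as sections of $\CO(\Delta^-+6\pi^*(\infty))$. Their divisors of zeros are $\Delta^-+6\pi^*(\infty)$, $\Delta^-+6\pi^*(0)$ and $\Delta^+$, so they have no common zero. Hence $H(1:t^6:\sigma)H(t)^{-5}$ is a Weil height for $\Delta^-+\pi^*(\infty)$. This divisor exceeds the anticanonical divisor above by an effective divisor supported on $\Delta^-$. The points in question do not lie on $\Delta^-$, and (2) follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Sextic twists}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $d\in F^*$ we consider the elliptic curve and the map of degree six
\[E_d:\ y^2=x^3+d\,,\qquad t_d=-x^3/d:\ E_d\to\PP^1\,.\]
Note that $t_d-1=-y^2/d$. We put $E_d^\circ=E_d\setminus t_d^{-1}\{0,1,\infty\}$ and define
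\[\varphi_d:E_d^\circ\times\A^1\to X\,,\qquad \big((x,y),s\big)\mapsto(t,\eta)=(-x^3/d,\ xys)\,.\]
The fibers of $\varphi_d$ have at most six points, and $\varphi_d^*\sigma=-d^5s^6$. So Proposition~\ref{prop:surface} yields
\begin{equation}
\label{eq:height}
H_X(\varphi_d(Q,s))\ll_d H(1:t_d(Q):s)^6\,H(t_d(Q))^{-5}\,.
\end{equation}

\begin{defn}
We denote by $\CR_r(F)\subset\PP^1(F)$ the union of the sets $t_d(E_d(F))$ over all $d\in F^*$ with $\rank E_d(F)\geq r$.
\end{defn}

In the next proof, Faltings' theorem is used to describe a thin set on an elliptic curve by cosets. This argument is familiar from work on the Hilbert property, see \cite{CZ}.

\begin{prop}
\label{prop:reduction}
Assume that $r\geq 9$ and that $\CR_r(F)$ is not thin. Then for every thin set $Z\subset X(F)$ and all large $B$ we have
\[N(X\setminus Z,B)\gg_Z B(\log B)^{r/2-1}\,.\]
\end{prop}

\begin{proof}
Let $\Theta$, $X'$ and $\psi_i$ be as in Lemma~\ref{lem:fibration} for $\pi:X\to\PP^1$. After enlarging $\Theta$, it is the union of a finite set containing $0,1,\infty$ and of finitely many sets $c_j(C_j(F))$. Here the $C_j$ are smooth projective curves, and $c_j:C_j\to\PP^1$ has degree at least $2$. By assumption there are a curve $E=E_d$ of rank at least $r$ and a point $Q_0\in E(F)$ with $t_0:=t_d(Q_0)\notin\Theta$.

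We first deal with the set $\Xi=\{Q\in E(F)\mid t_d(Q)\in\Theta\}$. It is the union of a finite set and of the images of the sets $G(F)$, where $G$ runs over the normalized components of the curves $C_j\times_{\PP^1}E$. Suppose that $G(F)$ is infinite. Then $G$ is geometrically integral. It covers $E$, so it has genus one by Faltings' theorem \cite{Faltings}. Thus $G\to E$ is an isogeny followed by a translation, and the image of $G(F)$ is a coset of a subgroup of finite index in $E(F)$. Let $\Lambda\subset E(F)$ be the intersection of these finitely many subgroups. Since $Q_0\notin\Xi$, the point $Q_0$ lies in none of the cosets. Hence $(Q_0+\Lambda)\cap\Xi$ is finite.

Next we choose local conditions. The map $\varphi_d$ identifies $\{Q_0\}\times\A^1$ with an open subset of $X_{t_0}\cong\PP^1$. For each $i$, Lemma~\ref{lem:fibration}\,(2) and Hilbert's theorem provide $s_i\in F$ such that the fiber of $\psi_i$ over $\varphi_d(Q_0,s_i)$ is the spectrum of a field of degree at least $2$. By Lemma~\ref{lem:local} there are pairwise distinct finite places $v_i$ such that $(Q_0,s_i)$ lies in the open set
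\[\Omega_{v_i}:=\varphi_d^{-1}\big(X(F_{v_i})\setminus\psi_i(Y_i(F_{v_i}))\big)\,.\]
At one further finite place $v$ we put $\Omega_v:=\varphi_d^{-1}((X\setminus X')(F_v))$. This set meets $\{Q_0\}\times F_v$ because $X_{t_0}\not\subset X'$.

We apply Proposition~\ref{prop:count} with $\tau=(1:t_d)$, and remove from $\CA$ the finitely many pairs with $Q\in\Xi$. By Lemma~\ref{lem:fibration}\,(1) the set $\varphi_d(\CA)$ is then disjoint from $Z$. Proposition~\ref{prop:count}\,(2) and \eqref{eq:height} give $H_X(\varphi_d(Q,s))\ll H(t_d(Q))$ on $\CA$. As $\varphi_d$ is at most six to one, the claim follows from Proposition~\ref{prop:count}\,(3).
\end{proof}

It remains to find enough twists of large rank. By a theorem of Shioda \cite{Shioda}, see also \cite{CMT}, the group $\Gamma$ of $\Qbar(u)$-points of the elliptic curve
\[y^2=x^3+d(u)\,,\qquad d(u)=u^{360}+1\,,\]
is finitely generated of rank $68$. We fix a number field $F_0$ such that all elements of $\Gamma$ are defined over $F_0(u)$. A single element of $\Gamma$ only produces a thin set of values of $t$, so we will have to vary it.

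\begin{notation}
Let $\Sigma$ be the smooth projective curve over $\Qbar$ with equation $\lambda^6=d(u)$. The group $\mmu_6$ acts on $\Sigma$ and on $E_1$ by
\[\zeta\cdot(u,\lambda)=(u,\zeta\lambda)\,,\qquad \zeta\cdot(x,y)=(\zeta^{-2}x,\zeta^{-3}y)\,.\]
The quotient maps are $u$ and $t_1$. For a nonzero element $\gamma=(x(u),y(u))$ of $\Gamma$ we put
\[f_\gamma=\big(x(u)/\lambda^2,\ y(u)/\lambda^3\big):\Sigma\to E_1\,,\qquad
\theta_\gamma=-x(u)^3/d(u):\PP^1\to\PP^1\,.\]
\end{notation}

We have $t_1\circ f_\gamma=\theta_\gamma\circ u$, and $\gamma\mapsto f_\gamma$ identifies $\Gamma$ with the group of all $\mmu_6$-equivariant morphisms $\Sigma\to E_1$. The origin is the only point of $E_1$ fixed by $\mmu_6$, so $f_\gamma$ is nonconstant for $\gamma\neq 0$. Hence $\Gamma$ is torsion free. It is therefore a free module of rank $34$ over the principal ideal domain $\End(E_1)=\Z[\zeta_6]$. We call $\gamma$ \emph{primitive} if it is not divisible by a nonunit of this ring. There are infinitely many primitive elements.

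\begin{lem}
\label{lem:primitive}
Let $c:C\to\PP^1$ be a morphism of degree at least $2$ from a smooth projective curve over $\Qbar$. Then $\theta_\gamma$ factors through $c$ for only finitely many primitive $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
Assume that $\theta_\gamma=c\circ g$. Then
\[(g\circ u,f_\gamma):\Sigma\to C\times_{\PP^1}E_1\]
is nonconstant and equivariant, where $\mmu_6$ acts trivially on $C$. Its image is a $\mmu_6$-stable component. Since $\mmu_6$ permutes the components transitively, the fiber product is irreducible. Its normalization $G$ does not depend on $\gamma$, and $f_\gamma$ is a composition of equivariant maps
\[\Sigma\longrightarrow G\stackrel{\beta}{\longrightarrow}E_1\,,\qquad \deg\beta=\deg c\geq 2\,.\]

If $G$ has genus at least $2$, there are only finitely many nonconstant maps $\Sigma\to G$ by the theorem of de Franchis. This leaves finitely many possibilities for $\gamma$.

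Otherwise $G$ has genus one. A generator of $\mmu_6$ acts on the regular one-forms of $G$ and of $E_1$ by the same primitive sixth root of unity. So it is not a translation of $G$, and it has a fixed point. We take this point, which $\beta$ maps to the origin, as the origin of $G$. Then $G$ is an elliptic curve with an automorphism of order six, and hence $G\cong E_1$. The isomorphism is equivariant, because an automorphism of an elliptic curve is determined by its action on one-forms. Now $\Sigma\to G$ is an element of $\Gamma$, and $\beta$ is a nonunit of $\End(E_1)$. Thus $\gamma$ is not primitive.
\end{proof}

\begin{prop}
\label{prop:not-thin}
If $F\supset F_0$, then $\CR_{68}(F)$ is not thin.
\end{prop}

\begin{proof}
Let $\Theta\subset\PP^1(F)$ be the union of a finite set and of finitely many sets $c_j(C_j(F))$ with $\deg c_j\geq 2$. By Lemma~\ref{lem:primitive} there is a nonzero $\gamma\in\Gamma$ such that $\theta_\gamma$ factors through none of the $c_j$. Then every component of the pullback of $c_j$ along $\theta_\gamma$ has degree at least $2$ over the $u$-line. So the set of all $u_0\in F$ with $\theta_\gamma(u_0)\in\Theta$ is thin.

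By Remark~\ref{rmk:hilbert} we can choose $u_0\in F$ outside this set such that $d:=d(u_0)\neq 0$, the coordinates of $\gamma$ are regular at $u_0$, and $\Gamma$ injects into $E_d(F)$. Then $\theta_\gamma(u_0)=t_d(\gamma(u_0))$ lies in $\CR_{68}(F)\setminus\Theta$.
\end{proof}

Propositions~\ref{prop:surface}, \ref{prop:reduction} and \ref{prop:not-thin} together give the first main result.

\begin{thm}
\label{thm:surface}
Let $X$ be the surface of Definition~\ref{def:surface}, and let $F$ be a number field containing $F_0$. Then $X$ satisfies the hypotheses of Conjecture~\ref{conj:manin} with $\rho=13$. For every thin set $Z\subset X(F)$ and all large $B$ we have
\[N(X\setminus Z,B)\gg_Z B(\log B)^{33}\,.\]
In particular, Conjecture~\ref{conj:manin} is false for $X$.
\end{thm}

\begin{cor}
Over every number field $F\supset F_0$, Conjecture~\ref{conj:manin} fails in every dimension $n\geq 2$.
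\end{cor}

\begin{proof}
For $n\geq 3$ the variety $X\times\PP^{n-2}$ satisfies the hypotheses with $\rho=14$. Let $Z$ be a thin set of its rational points. By Lemma~\ref{lem:fibration} and Hilbert's theorem there is a point $w\in\PP^{n-2}(F)$ such that $Z$ meets $X\times\{w\}$ in a thin set. An anticanonical height of the product restricts to an anticanonical height of this fiber, so Theorem~\ref{thm:surface} applies.
\end{proof}

\begin{rmk}
We do not know whether the surface $X$ is a counterexample over $\Q$. By Proposition~\ref{prop:reduction}, the conjecture for $X$ over $\Q$ would imply that $\CR_{27}(\Q)$ is thin.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Projective bundles}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In higher dimensions the Picard number can be lowered to two. Then curves of rank five suffice, and these are plentiful over every number field.

Let $k\geq 5$ and $r=\min(k,9)$. We choose cubic forms $g_0,\ldots,g_k\in\Q[y_0,y_1,y_2]$ which span a vector space of dimension $r+1$ and have no common zero in $\PP^2(\Qbar)$. Consider the $\PP^{k+1}$-bundle over $\PP^2$ with Cox coordinates
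\[y_0,y_1,y_2\ \text{ of degree }h\,,\qquad x_0,\ldots,x_k\ \text{ of degree }\xi\,,\qquad s\ \text{ of degree }\xi+h\,.\]
Here $(y_0:y_1:y_2)$ are the coordinates of the base, and $(x_0:\ldots:x_k:s)$ are those of the fiber.

\begin{defn}
We denote by $X_k$ the hypersurface in this bundle which is given by $g_x(y):=\sum_i x_ig_i(y)=0$.
\end{defn}

\begin{prop}
\label{prop:bundles}
The variety $X_k$ is a $\PP^k$-bundle over $\PP^2$. It satisfies the hypotheses of Conjecture~\ref{conj:manin} with $\rho=2$, and
\begin{equation}
\label{eq:height-bundle}
H_{X_k}\asymp H\big((x_iy_j)_{i,j}:s\big)^{k+1}\,H(y)^{-k}\,.
\end{equation}
\end{prop}

\begin{proof}
As the $g_i$ have no common zero, the equation defines a hyperplane in every fiber. So $X_k$ is the projectivization of a vector bundle, and it is rational with $\pic X_k=\Z\xi\oplus\Z h$. In the affine hypersurface $g_x(y)=0$, the irrelevant locus $\{y=0\}\cup\{x=s=0\}$ has codimension two and smooth complement. Hence this hypersurface is normal, and its coordinate ring is the Cox ring of $X_k$. Adjunction gives
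\[-K_{X_k}=\big((k+2)\xi+4h\big)-(\xi+3h)=(k+1)\xi+h\,.\]
The sections $x_iy_j$ and $s$ of $\xi+h$ define a morphism which is birational onto its image. Since $\xi$ is effective, $-K_{X_k}=(\xi+h)+k\xi$ is big. Writing $-K_{X_k}=(k+1)(\xi+h)-kh$ gives \eqref{eq:height-bundle}.
\end{proof}

From now on we work in the chart $x_0=y_0=1$, and write its points as $(x,p,s)$ with $x\in\A^k$, $p\in\A^2$ and $s\in\A^1$. Let $C_x\subset\PP^2$ be defined by $g_x=0$. By Bertini's theorem it is a smooth cubic for general $x$. We put
\[\CP=\{(x,p_1,\ldots,p_r,s)\mid C_x\text{ is a smooth cubic, and }p_1,\ldots,p_r\in C_x\cap\A^2\}\,.\]
This is a variety, since it is smooth with geometrically integral fibers over an open subset of $\A^k$.

\begin{lem}
\label{lem:rational}
The variety $\CP$ is rational over $\Q$.
\end{lem}

\begin{proof}
Let $U\subset(\A^2)^r$ be the open set on which the $r$ linear conditions $g_x(p_i)=0$ on $(x_0,\ldots,x_k)$ are independent. It is nonempty because the $g_i$ span a space of dimension $r+1$. The solutions form a Zariski locally trivial $\PP^{k-r}$-bundle $I\to U$, which is a rational variety of dimension $k+r$.

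Each solution space has dimension $k+1-r$, while the vectors with $g_x=0$ form a space of dimension $k-r$. So $g_x\neq 0$ at a general point of $I$. The fiber of $I\to\PP^k$ over such an $x$ has dimension at most $r$, and therefore $I$ dominates $\PP^k$. It follows that $\CP$ and $I\times\A^1$ have a common nonempty open subset.
\end{proof}

We can now produce curves of rank at least $r$ by N\'eron's method of passing cubics through given points.

\begin{thm}
\label{thm:bundles}
Let $F$ be any number field, let $k\geq 5$, and put $r=\min(k,9)$. For every thin set $Z\subset X_k(F)$ we have
\[N(X_k\setminus Z,B)\gg_Z B(\log B)^{r/2-1}\]
for an unbounded set of values of $B$, and for all large $B$ if $k\geq 9$. In particular, Conjecture~\ref{conj:manin} fails over $F$ in every dimension $n\geq 7$.
\end{thm}

\begin{proof}
Let $X'$ and $\psi_i:Y_i\to X_k$ be as in Definition~\ref{def:thin}. The morphism
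\[\CP\to X_k\,,\qquad (x,p_1,\ldots,p_r,s)\mapsto(x,p_1,s)\,,\]
is dominant. Its generic fiber is open in $C_x^{r-1}$ and hence geometrically integral. So the pullbacks of the $Y_i$ are integral over a dense open subset of $\CP$.

Let $\ell$ be the class of a line section of $C_x$. The classes $3p_i-\ell$ are points of the Jacobian of $C_x$ over $F(\CP)$. They are linearly independent, since for a fixed curve $C_x$ and a nonzero vector $(n_i)\in\Z^r$ the class $\sum_i n_i(3p_i-\ell)$ is not constant on $C_x^r$.

By Lemma~\ref{lem:rational} and Remark~\ref{rmk:hilbert} we find a point $(x,p_1,\ldots,p_r,s_0)\in\CP(F)$ with the following properties:
\begin{enumerate}
\item the elliptic curve $E=(C_x,p_1)$ has rank at least $r$ over $F$,
\item the point $z=(x,p_1,s_0)$ does not lie on $X'$,
\item each $\psi_i^{-1}(z)$ is the spectrum of a field of degree at least $2$.
\end{enumerate}
We fix this $x$ and consider the injective morphism
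\[\varphi:(E\cap\A^2)\times\A^1\to X_k\,,\qquad (p,s)\mapsto(x,p,s)\,.\]
By Lemma~\ref{lem:local} there are pairwise distinct finite places $v_i$ such that the open sets $\Omega_{v_i}:=\varphi^{-1}\big(X_k(F_{v_i})\setminus\psi_i(Y_i(F_{v_i}))\big)$ contain $(p_1,s_0)$. At one further finite place $v$ we put $\Omega_v:=\varphi^{-1}((X_k\setminus X')(F_v))$.

We apply Proposition~\ref{prop:count} to $Q_0=p_1$, $\Lambda=E(F)$, and the inclusion $\tau:E\to\PP^2$. Then $\varphi(\CA)$ is disjoint from $Z$. Since $x$ is fixed, \eqref{eq:height-bundle} and Proposition~\ref{prop:count}\,(2) show that
\[H_{X_k}(\varphi(p,s))\ll H(1:p:s)^{k+1}H(1:p)^{-k}\ll H(1:p)\]
for $(p,s)\in\CA$. The lower bound now follows from Proposition~\ref{prop:count}\,(3). Finally, $\dim X_k=k+2$ and $r/2-1\geq 3/2>1=\rho-1$.
\end{proof}

\begin{ex}
For $k=5$ we may take the equation
\[x_0y_0^3+x_1y_1^3+x_2y_2^3+x_3y_0^2y_1+x_4y_1^2y_2+x_5y_2^2y_0=0\,.\]
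This is a $\PP^5$-bundle over $\PP^2_\Q$. No thin set $Z$ satisfies $N(X_5\setminus Z,B)\ll B\log B$.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparing with known results on exceptional sets}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Large exceptional sets have so far been explained by subvarieties or covers for which the geometry predicts too many points. We briefly relate these results to ours.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Big and Nef Case}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The examples in \cite{BTcubic,BL}, and the surface in \cite{Gao}, force the exceptional set to be Zariski dense. The accumulating points found there still lie in a thin set. More generally, Lehmann, Sengupta and Tanimoto \cite{LST} proved for big and nef divisors that the points coming from subvarieties and covers with larger geometric invariants form a thin set. Their theorem and their conjecture do not apply to our varieties. Indeed, $-K_X\cdot L_\infty=-4$, and $-K_{X_k}$ restricts to $-kh$ on the section $\{x=0\}$.

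%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Big Case}
%%%%%%%%%%%%%%%%%%%%%%%%%
It is known that the geometric invariants can behave badly for divisors which are only big, see \cite{LST,LT}. On a $\PP^1$-bundle over a rational elliptic surface, the preimages of infinitely many $(-1)$-curves may all be accumulating. The idea of using the fibers of a line bundle to magnify the contribution of a curve is already present in that example. However, the effective cone of such a threefold is not finitely generated, so it is excluded from Conjecture~\ref{conj:manin}. Theorems~\ref{thm:surface} and~\ref{thm:bundles} show that even a finitely generated Cox ring does not help. Our lower bounds are compatible with the weaker expectation \cite{BM} that a suitable open subset has $O(B^{1+\varepsilon})$ points of height at most $B$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Conic Bundles}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
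Frei, Loughran and Sofos \cite{FLS} obtained lower bounds of the predicted order $B(\log B)^{\rho-1}$ for many conic bundle surfaces by summing over the fibers. The points constructed on $X$ also lie on smooth fibers of a pencil of rational curves. Each such fiber has anticanonical degree two, and so contributes only $O(B)$ points. The surplus arises in the sum over the fibers, from those above $t_d(E_d(F))$. For a fixed $d$ these points form a thin set, but by Proposition~\ref{prop:not-thin} no thin set accounts for all twists of large rank.

\begin{thebibliography}{FMT89}

\bibitem[BG97]{BG}
V.~Bentkus and F.~G\"otze.
\newblock On the lattice point problem for ellipsoids.
\newblock {\em Acta Arith.}, 80:101--125, 1997.

\bibitem[BHB20]{BHB}
T.~D. Browning and D.~R. Heath-Brown.
\newblock Density of rational points on a quadric bundle in $\PP^3\times\PP^3$.
\newblock {\em Duke Math. J.}, 169:3099--3165, 2020.

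\bibitem[BL17]{BL}
T.~D. Browning and D.~Loughran.
\newblock Varieties with too many rational points.
\newblock {\em Math. Z.}, 285:1249--1267, 2017.

\bibitem[BM90]{BM}
V.~V. Batyrev and Yu.~I. Manin.
\newblock Sur le nombre des points rationnels de hauteur born\'e des vari\'et\'es alg\'ebriques.
\newblock {\em Math. Ann.}, 286:27--43, 1990.

\bibitem[BT96]{BTcubic}
V.~V. Batyrev and Yu. Tschinkel.
\newblock Rational points on some Fano cubic bundles.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 323:41--46, 1996.

\bibitem[BT98]{BTtoric}
V.~V. Batyrev and Yu. Tschinkel.
\newblock Manin's conjecture for toric varieties.
\newblock {\em J. Algebraic Geom.}, 7:15--53, 1998.

\bibitem[CLT02]{CLT}
A.~Chambert-Loir and Yu. Tschinkel.
\newblock On the distribution of points of bounded height on equivariant compactifications of vector groups.
\newblock {\em Invent. Math.}, 148:421--452, 2002.

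\bibitem[CMT00]{CMT}
J.~Chahal, M.~Meijer, and J.~Top.
\newblock Sections on certain $j=0$ elliptic surfaces.
\newblock {\em Comment. Math. Univ. St. Pauli}, 49:79--89, 2000.

\bibitem[CZ17]{CZ}
P.~Corvaja and U.~Zannier.
\newblock On the Hilbert property and the fundamental group of algebraic varieties.
\newblock {\em Math. Z.}, 286:579--602, 2017.

\bibitem[Fal83]{Faltings}
G.~Faltings.
\newblock Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern.
\newblock {\em Invent. Math.}, 73:349--366, 1983.

\bibitem[FLS18]{FLS}
C.~Frei, D.~Loughran, and E.~Sofos.
\newblock Rational points of bounded height on general conic bundle surfaces.
\newblock {\em Proc. Lond. Math. Soc.}, 117:407--440, 2018.

\bibitem[FMT89]{FMT}
J.~Franke, Yu.~I. Manin, and Yu. Tschinkel.
\newblock Rational points of bounded height on Fano varieties.
\newblock {\em Invent. Math.}, 95:421--435, 1989.

\bibitem[Gao23]{Gao}
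R.~Gao.
\newblock A Zariski dense exceptional set in Manin's conjecture: dimension 2.
\newblock {\em Res. Number Theory}, 9, 2023.

\bibitem[HS10]{HS}
J.~Hausen and H.~S\"u\ss.
\newblock The Cox ring of an algebraic variety with torus action.
\newblock {\em Adv. Math.}, 225:977--1012, 2010.

\bibitem[Lan94]{Lang}
S.~Lang.
\newblock {\em Algebraic number theory}.
\newblock Springer, second edition, 1994.

\bibitem[LST22]{LST}
B.~Lehmann, A.~K. Sengupta, and S.~Tanimoto.
\newblock Geometric consistency of Manin's conjecture.
\newblock {\em Compos. Math.}, 158:1375--1427, 2022.

\bibitem[LT19]{LT}
B.~Lehmann and S.~Tanimoto.
\newblock On exceptional sets in Manin's conjecture.
\newblock {\em Res. Math. Sci.}, 6, 2019.

\bibitem[Pey03]{Peyre}
E.~Peyre.
\newblock Points de hauteur born\'ee, topologie ad\'elique et mesures de Tamagawa.
\newblock {\em J. Th\'eor. Nombres Bordeaux}, 15:319--349, 2003.

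\bibitem[PS11]{PS}
L.~Petersen and H.~S\"u\ss.
\newblock Torus invariant divisors.
\newblock {\em Israel J. Math.}, 182:481--504, 2011.

\bibitem[Ser97]{Serre}
J.-P. Serre.
\newblock {\em Lectures on the Mordell--Weil theorem}.
\newblock Vieweg, third edition, 1997.

\bibitem[Shi92]{Shioda}
T.~Shioda.
\newblock Some remarks on elliptic curves over function fields.
\newblock {\em Ast\'erisque}, 209:99--114, 1992.

\end{thebibliography}

\end{document}
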